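\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LHS}{\mathrm{LHS}}
\newcommand{\LC}{\mathrm{LC}}
\newcommand{\CH}{\check{H}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\interior}{int}

\title{A characterization of q-tame functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a necessary and sufficient condition for the sublevel set persistent homology of a functional to be q-tame.
The condition is local up to the connected components of a singular set, and no pointwise characterization exists.
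It extends the theorem of Bauer, Medina-Mardones and Schmahl on locally homologically small filtrations and, for singular homology, does not require compact sublevel sets.
We also prove a converse to their theorem: a compact filtration is locally homologically small exactly when all small continuous perturbations of it are q-tame.
As applications, we characterize q-tameness for Palais--Smale functionals and prove a finiteness claim made by Morse in 1937.
\end{abstract}

\maketitle

\section{Introduction}

Morse theory compares the topology of a space with the critical points of a function on it, and the comparison is informative only when the quantities involved are finite.
For a nondegenerate function on a closed manifold, finiteness is automatic.
For the semicontinuous functionals of the calculus of variations it has to be proved.
Morse addressed this problem in his \emph{functional topology} \cite{Mor37,Mor40}, which he and Tompkins applied to minimal surfaces \cite{MT39}, by discarding the homology classes that have a short life in the filtration by sublevel sets $f_{\leq t}=f^{-1}(-\infty,t]$.

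In the language of persistent homology, the relevant finiteness property is \emph{q-tameness}: the map $H_n(f_{\leq s})\to H_n(f_{\leq t})$ has finite rank for all $n$ and all $s<t$.
A q-tame function has a persistence diagram \cite{CSGO,CCS}, from which generalized Morse inequalities can be read off \cite[Section~3]{BMS}.
It is therefore natural to ask which functions are q-tame.

Continuous functions on finite polyhedra are q-tame \cite{CL,CSGO}.
The most general answer known to us is due to Bauer, Medina-Mardones and Schmahl.
They call a filtration \emph{compact} if its sublevel sets are compact Hausdorff.
They call it \emph{locally homologically small} ($\LHS$) if, for $f(x)<s<t$, each neighborhood $V$ of $x$ contains a neighborhood $U$ such that $H_n(U\cap f_{\leq s})\to H_n(V\cap f_{\leq t})$ has finite rank for all $n$.
Their main theorem states that a compact $\LHS$ filtration is q-tame \cite[Theorem~4.4]{BMS}.
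Schmahl later compared persistent singular and \v{C}ech homology under a stronger local hypothesis \cite{Sch}, and quantitative bounds have been obtained for Sobolev functions on manifolds \cite{BPPPSS,SS}.

The $\LHS$ condition is not necessary for q-tameness.
It constrains the space even at points past which the sublevel sets can be pushed down, where Morse theory should need no hypothesis at all.
Compactness, in turn, fails for most functionals on Banach spaces with the norm topology.
Our aim is to replace both assumptions by an exact criterion.

We consider a function $f\colon X\to(-\infty,\infty]$, bounded below, on a compact Hausdorff space.
For \v{C}ech homology we assume $f$ to be lower semicontinuous, and for singular homology we assume nothing more.
Extension by $\infty$ brings every compact filtration into this setting and, for singular homology, every function bounded below on a metric space (Remark~\ref{r:setting}).
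We call a closed set $Z\subseteq X$ \emph{tame at level $\tau$} if for every $n$ and every neighborhood $V$ of $Z$ there are a neighborhood $U\subseteq V$ of $Z$ and $\delta>0$ such that
\[
H_n(U\cap f_{\leq b},\,U\cap f_{\leq a})\longrightarrow H_n(V\cap f_{\leq b'},\,V\cap f_{\leq a'})
\]
has finite rank whenever $a\leq b$ and $a'\leq b'$ lie within $\delta$ of $\tau$ and satisfy $a<a'$, $b<b'$.
The \emph{wild set} at level $\tau$ is the closure of the set of points that are not tame at $\tau$.
Our main result is the following (Theorem~\ref{t:main}).

\begin{thm*}
The function $f$ is q-tame if and only if, for every $\tau\in\R$, each connected component of the wild set at level $\tau$ is tame at $\tau$.
\end{thm*}

For an $\LHS$ filtration all wild sets are empty (Proposition~\ref{p:lhs}).
Emptiness of the wild sets is thus a pointwise sufficient condition for q-tameness, and it is strictly weaker than $\LHS$ (Example~\ref{e:cone}).
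It is also necessary whenever the non-tame points at each level contain no nondegenerate continuum (Corollary~\ref{c:pointwise}).
When a wild set is all of a connected space $X$, the theorem gives no localization.
Some such limitation is unavoidable, because two functions with the same germs need not agree on q-tameness (Example~\ref{e:spiral}).

Our second result identifies the property that $\LHS$ does characterize (Theorem~\ref{t:perturbation}).

\begin{thm*}
If $f$ is $\LHS$, then $f+g$ is q-tame for every $g\in C(X)$.
If $f$ is not $\LHS$, then $f+g$ fails to be q-tame for all $g$ in an open dense subset of $C(X)$.
\end{thm*}

We give two applications.
For a continuous Palais--Smale functional, bounded below on a complete metric space, q-tameness is decided near the components of the critical sets (Theorem~\ref{t:ps}).
We also prove Morse's claim that his local $F$-connectedness condition of 1937 implies q-tameness for compact filtrations (Theorem~\ref{t:morse}).
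This claim is left open at the end of \cite[Section~5]{BMS}, where it is expected to be true.

\subsection*{Summary}
We turn the sufficient condition of \cite{BMS} into a necessary and sufficient one, remove compactness for singular homology, and show that the original condition is equivalent to stable q-tameness.
The main theorems hold in each range of degrees $\leq n$.
Unlike \cite{BMS}, we ask the homology theory to be defined on pairs, as both examples considered there are.

\subsection*{Outline}
Section~\ref{s:setting} fixes the setting.
Section~\ref{s:criterion} contains the main theorem and its comparison with the $\LHS$ condition.
Perturbations are studied in Section~\ref{s:perturbation}, and the applications are given in Section~\ref{s:applications}.

\section{Filtered spaces and relative homology}\label{s:setting}

Fix a field.
A \emph{homology theory} is a sequence $H=(H_n)_{n\in\Z}$ of homotopy invariant functors from pairs of spaces to vector spaces, with $H_n=0$ for $n<0$, which is of one of two types.
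It is of \emph{open type} if there are natural long exact sequences of pairs, and natural Mayer--Vietoris sequences
\begin{multline*}
\cdots\to H_n(A_1\cap A_2,B\cap A_1\cap A_2)\to H_n(A_1,B\cap A_1)\oplus H_n(A_2,B\cap A_2)\\
\to H_n(A,B)\to H_{n-1}(A_1\cap A_2,B\cap A_1\cap A_2)\to\cdots
\end{multline*}
whenever $A$ is the union of open subsets $A_1$ and $A_2$.
It is of \emph{compact type} if both kinds of sequences exist whenever $A=A_1\cup A_2$ and all spaces involved are compact Hausdorff.
Singular homology is of open type \cite[Chapter~2]{Hat}, and \v{C}ech homology with field coefficients is of compact type \cite[Chapters~IX--X]{ES}.
In both types $H_n(A,A)=0$ whenever the sequences apply.

Until the end of Section~\ref{s:perturbation}, $X$ is a compact Hausdorff space and $f\colon X\to(-\infty,\infty]$ is bounded below.
If $H$ is of compact type, we also assume that $f$ is lower semicontinuous, so that its sublevel sets are closed.
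We say that $f$ is \emph{q-tame in degree $n$} if $H_n(f_{\leq s})\to H_n(f_{\leq t})$ has finite rank for all real $s<t$.

\begin{rem}\label{r:setting}
Two situations reduce to this one without changing any sublevel set.

(a) Let $H$ be of open type and let $f$ be bounded below on a Tychonoff space $M$.
Take any Hausdorff compactification $X$ of $M$ and set $f=\infty$ on $X\setminus M$.

(b) Let $H$ be of either type and let $f\colon M\to\R$ define a compact filtration.
Then $f$ is bounded below, since its sublevel sets are nested compact sets with empty intersection.
If $M$ is Tychonoff, we take $X=\beta M$.
In general, consider all functions $M\to[0,1]$ that are continuous on each sublevel set.
They separate points, by repeated use of Tietze's theorem.
So they define an injection of $M$ into a product $X$ of intervals that embeds each sublevel set.
In both cases the extension of $f$ by $\infty$ is lower semicontinuous.
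\end{rem}

We write $A\Subset B$ if $\overline A\subseteq\interior B$.
A subset of $X$ is \emph{admissible} if it is open, when $H$ is of open type, or closed, when $H$ is of compact type.
Admissibility and the relation $\Subset$ are preserved by finite unions and intersections.
By normality, if $A\Subset B$ then $A\Subset D\Subset B$ for some admissible $D$.

A \emph{window} is a pair $w=(a,b)$ of real numbers with $a\leq b$.
For $w'=(a',b')$ we write $w\leq w'$ if $a\leq a'$ and $b\leq b'$, and $w<w'$ if both inequalities are strict.
Between windows $w<w'$ one can insert strictly increasing chains of any length by linear interpolation.
For $A\subseteq B\subseteq X$ and $w\leq w'$ we set
\begin{align*}
H_n(A;w)&=H_n(A\cap f_{\leq b},\,A\cap f_{\leq a}),\\
r_n(A,w;B,w')&=\rk\big(H_n(A;w)\to H_n(B;w')\big).
\end{align*}
Ranks take values in $\{0,1,\dots,\infty\}$.
The number $r_n(A,w;B,w')$ does not increase if $A$ or $w$ is made smaller, or if $B$ or $w'$ is made larger.
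For admissible sets and a fixed window, the groups $H_n(-;w)$ have natural Mayer--Vietoris sequences.

The next lemma is a numerical form of \cite[Lemma~II.17.3]{Bre}.

\begin{lem}\label{l:rank}
Let $A\to B\to C$ be an exact sequence of vector spaces, and let $B'\to B\to B''$ be linear maps.
Then $\rk(B'\to B'')\leq\rk(A\to B'')+\rk(B'\to C)$.
\end{lem}

\begin{proof}
Let $I$ be the image of $B'$ in $B$.
The subspace $I\cap\ker(B\to C)$ has codimension $\rk(B'\to C)$ in $I$ and lies in the image of $A$.
\end{proof}

\begin{lem}\label{l:pairs}
Let $(A_0,B_0)\subseteq(A_1,B_1)\subseteq(A_2,B_2)$ be pairs, compact Hausdorff if $H$ is of compact type.
\begin{enumerate}
\item If $H_n(A_1)\to H_n(A_2)$ and $H_{n-1}(B_0)\to H_{n-1}(B_1)$ have finite rank, so does $H_n(A_0,B_0)\to H_n(A_2,B_2)$.
\item If $H_n(B_1)\to H_n(B_2)$ and $H_n(A_0,B_0)\to H_n(A_1,B_1)$ have finite rank, so does $H_n(A_0)\to H_n(A_2)$.
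\end{enumerate}
\end{lem}

\begin{proof}
Apply Lemma~\ref{l:rank} to the sequence of the pair $(A_1,B_1)$, at the term $H_n(A_1,B_1)$ for (1) and at the term $H_n(A_1)$ for (2).
\end{proof}

\section{A criterion for q-tameness}\label{s:criterion}

\subsection{Local tameness and q-tameness}

\begin{defi}\label{d:tame}
Let $\tau\in\R$ and $n\in\Z$.
An inclusion $A\subseteq B$ of subsets of $X$ is \emph{$n$-tame at $\tau$} if there is $\delta>0$ such that $r_n(A,w;B,w')<\infty$ for all windows $w<w'$ with entries in $(\tau-\delta,\tau+\delta)$.
A closed set $Z$ is \emph{$n$-tame at $\tau$} if every neighborhood $V$ of $Z$ contains a neighborhood $U$ of $Z$ such that $U\subseteq V$ is $n$-tame at $\tau$.
We say \emph{tame} for $n$-tame for all $n$.
\end{defi}

Note that $U$ may not depend on the windows.
Shrinking $U$, we can always take it to be admissible.

\begin{defi}
For $0\leq n\leq\infty$, the \emph{wild set} $S^n_\tau$ is the closure of the set of points that fail to be $k$-tame at $\tau$ for some integer $k\leq n$.
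\end{defi}

\begin{thm}\label{t:main}
Let $0\leq n\leq\infty$, and for each $\tau\in\R$ let $S_\tau$ be a closed set containing $S^n_\tau$.
Then $f$ is q-tame in all degrees $k\leq n$ if and only if, for all $\tau$ and all $k\leq n$, every connected component of $S_\tau$ is $k$-tame at $\tau$.
In particular, if every point is tame at every level, then $f$ is q-tame and has a persistence diagram.
\end{thm}

The proof localizes first in the filtration parameter and then in $X$.
The second step adapts to relative groups the Mayer--Vietoris induction behind Wilder's finiteness theorem \cite{Wil}, \cite[Section~II.17]{Bre}, which also underlies \cite{BMS}.

\begin{lem}\label{l:levels}
The function $f$ is q-tame in all degrees $k\leq n$ if and only if $X$ is $k$-tame at $\tau$ for all $\tau\in\R$ and all $k\leq n$.
\end{lem}

\begin{proof}
If $f$ is q-tame in degrees $k$ and $k-1$, then Lemma~\ref{l:pairs}(1), applied to three windows $w<w'<w''$, gives $r_k(X,w;X,w'')<\infty$.

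Conversely, fix $k\leq n$ and $s<t$.
For $r\leq t$ let $I_r$ be the image of $H_k(f_{\leq r})$ in $H_k(f_{\leq t})$.
Given $\tau\leq s$, choose $\epsilon>0$ such that $\tau+2\epsilon<t$ and $r_k(X,w;X,w')<\infty$ for
\[
w=(\tau-2\epsilon,\tau+\epsilon),\qquad w'=(\tau-\epsilon,\tau+2\epsilon).
\]
The map $H_k(f_{\leq\tau+\epsilon})\to H_k(f_{\leq t},f_{\leq\tau-\epsilon})$ factors through $H_k(X;w)\to H_k(X;w')$, so it has finite rank.
By exactness its image is isomorphic to $I_{\tau+\epsilon}/I_{\tau-\epsilon}$.
Now choose $m<\min(s,\inf f)$, so that $I_m=0$.
Finitely many of the intervals $(\tau-\epsilon,\tau+\epsilon)$ cover $[m,s]$, and hence $I_s$ is finite dimensional.
\end{proof}

\begin{lem}\label{l:gluing}
Let $A_1,\dots,A_m$ be admissible subsets of $B\subseteq X$ whose interiors cover a closed set $C$, and let $O=\bigcup_{i\neq j}A_i\cap A_j$.
There are a neighborhood $U\subseteq B$ of $C$ and sets $P_j\Subset Q_j\subseteq O$ such that
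\[
r_n(U,w_0;B,w')\leq\sum_{j=1}^m r_n(A_j,w_m;B,w')+\sum_{j=1}^m r_{n-1}(P_j,w_{j-1};Q_j,w_j)
\]
for all $n$ and all windows $w_0\leq\dots\leq w_m\leq w'$.
\end{lem}

\begin{proof}
Shrinking the cover, choose admissible sets $A_i^0\Subset A_i^1\Subset\dots\Subset A_i^m=A_i$ such that the interiors of the $A_i^0$ cover $C$.
Put $N_j=\bigcup_{i>j}A_i^j$ and $U=N_0$, and note that $N_m=\emptyset$.
For $1\leq j\leq m$ put
\[
N_j'=\bigcup_{i>j}A_i^{j-1},\qquad P_j=A_j^{j-1}\cap N_j',\qquad Q_j=A_j^j\cap N_j.
\]
Then $P_j\Subset Q_j\subseteq O$ and $N_{j-1}=A_j^{j-1}\cup N_j'\subseteq A_j^j\cup N_j$.
Apply Lemma~\ref{l:rank} to the exact sequence
\[
H_n(A_j^j;w_j)\oplus H_n(N_j;w_j)\to H_n(A_j^j\cup N_j;w_j)\to H_{n-1}(Q_j;w_j),
\]
with $B'=H_n(N_{j-1};w_{j-1})$ and $B''=H_n(B;w')$.
By naturality, the map from $B'$ to the last term factors through $H_{n-1}(P_j;w_{j-1})$.
Therefore
\begin{multline*}
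r_n(N_{j-1},w_{j-1};B,w')\leq r_n(N_j,w_j;B,w')\\
+r_n(A_j,w_m;B,w')+r_{n-1}(P_j,w_{j-1};Q_j,w_j).
\end{multline*}
Chaining these inequalities for $j=1,\dots,m$ proves the lemma.
\end{proof}

\begin{lem}\label{l:wilder}
Fix a level $\tau$, to which all tameness refers.
\begin{enumerate}
\item In Lemma~\ref{l:gluing}, suppose that each inclusion $A_j\subseteq B$ is $n$-tame and that each closed subset of $X$ contained in $O$ is $(n-1)$-tame.
Then $U\subseteq B$ is $n$-tame.
\item If all points of an open set $G$ are $k$-tame for all $k\leq n$, then each closed subset of $X$ contained in $G$ is $n$-tame.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The set $\overline{P_j}$ is $(n-1)$-tame and has $Q_j$ as a neighborhood, so $P_j\subseteq Q_j$ is $(n-1)$-tame.
Choose one $\delta$ for these inclusions and for the inclusions $A_j\subseteq B$.
Given $w<w'$ with entries in $(\tau-\delta,\tau+\delta)$, interpolate $w=w_0<\dots<w_m<w'$.
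Every term on the right in Lemma~\ref{l:gluing} is then finite.

(2) We use induction on $n$, the case $n<0$ being trivial.
Let $C\subseteq G$ be closed, with a neighborhood $V$ that we may assume to lie in $G$.
Cover $C$ by the interiors of finitely many admissible sets $A_j$ for which $A_j\subseteq V$ is $n$-tame.
As $O\subseteq G$, the induction hypothesis allows us to apply (1).
\end{proof}

To pass from global to local information, we use that components and quasi-components of a compact Hausdorff space $S$ agree \cite[Theorem~6.1.23]{Eng}.
By compactness, every neighborhood of a component of $S$ therefore contains a closed and open subset of $S$ containing that component.

\begin{lem}\label{l:separation}
Let $Z$ be a component of a closed set $S$, and let $V$ be a neighborhood of $Z$.
There are a neighborhood $U\subseteq V$ of $Z$ and a closed set $F\subseteq\interior(V)\setminus S$ with the following property.
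If $B\supseteq V$, and both $X$ and the inclusion $F\subseteq B$ are $n$-tame at $\tau$, then $U\subseteq B$ is $n$-tame at $\tau$.
\end{lem}

\begin{proof}
Write $S$ as a disjoint union of closed sets $S'$ and $S''$ with $Z\subseteq S'\subseteq\interior V$.
Choose admissible sets $U$ and $W$ with
\[
S'\Subset U\Subset V\setminus S'',\qquad X\setminus\interior U\Subset W\Subset X\setminus S'.
\]
Then $X=U\cup W$, and $F=\overline{U\cap W}$ lies in $\interior(V)\setminus S$.
For windows $w_0<w_1<w_2$, apply Lemma~\ref{l:rank} to
\[
H_n(U\cap W;w_1)\to H_n(U;w_1)\oplus H_n(W;w_1)\to H_n(X;w_1).
\]
Here we map $H_n(U;w_0)$ into the first summand, and we map the middle term to $H_n(B;w_2)$ through the projection to that summand.
This gives
\[
r_n(U,w_0;B,w_2)\leq r_n(F,w_1;B,w_2)+r_n(X,w_0;X,w_1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Fix $\tau$ and an integer $k\leq n$, and write $S=S_\tau$.
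All tameness refers to $\tau$.
By Lemma~\ref{l:levels}, it suffices to show that $X$ is $k$-tame if and only if every component of $S$ is.
By Lemma~\ref{l:wilder}(2), each closed set disjoint from $S$ is $k$-tame and $(k-1)$-tame.

Suppose that $X$ is $k$-tame, and let $V$ be a neighborhood of a component $Z$ of $S$.
Take $U$ and $F$ from Lemma~\ref{l:separation}.
The set $F$ is $k$-tame and has $V$ as a neighborhood, so $F\subseteq V$ is $k$-tame.
Hence so is $U\subseteq V$, and $Z$ is $k$-tame.

Conversely, suppose that all components of $S$ are $k$-tame.
Each of them lies in a closed and open subset of $S$ that has a neighborhood whose inclusion into $X$ is $k$-tame.
Passing to a finite subcover and taking differences, we partition $S$ into closed sets $S_1,\dots,S_p$ that have such neighborhoods.
Shrinking them, we obtain pairwise disjoint admissible neighborhoods $A_i$ of the $S_i$ such that each $A_i\subseteq X$ is $k$-tame.
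The closed set $X\setminus\bigcup_{i=1}^p\interior A_i$ is disjoint from $S$, so it has an admissible neighborhood $A_0\subseteq X\setminus S$ for which $A_0\subseteq X$ is $k$-tame.
The interiors of $A_0,\dots,A_p$ cover $X$, and all pairwise intersections of these sets lie in $X\setminus S$.
Lemma~\ref{l:wilder}(1) with $C=B=X$ shows that $X$ is $k$-tame.
\end{proof}

The points at which a continuum is not locally connected lie on nondegenerate continua of such points \cite[Chapter~I]{Why}.
The following corollary is an analogue of this classical fact.

\begin{cor}\label{c:pointwise}
Suppose that, for each $\tau$, the set of points that are not tame at $\tau$ contains no compact connected set with more than one point.
Then $f$ is q-tame if and only if every point is tame at every level.
\end{cor}

\begin{proof}
One direction is part of Theorem~\ref{t:main}.
For the other, let $f$ be q-tame, fix $\tau$, and suppose that $n$ is the least integer for which some point $x$ is not $n$-tame at $\tau$.
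By Lemma~\ref{l:wilder}(2), all closed sets are $(n-1)$-tame at $\tau$.
Let $B$ be a neighborhood of $x$ witnessing the failure, and let $V\Subset B$ be a closed neighborhood of $x$.
Let $S$ consist of the points of $V$ that have no neighborhood in $B$ whose inclusion into $B$ is $n$-tame at $\tau$.
This set is closed, contains $x$, and consists of non-tame points.
So $\{x\}$ is a component of $S$.
Take $U$ and $F\subseteq V\setminus S$ from Lemma~\ref{l:separation}.
By the definition of $S$ and Lemma~\ref{l:wilder}(1), the inclusion $F\subseteq B$ is $n$-tame at $\tau$.
So is $X$, by Lemma~\ref{l:levels}.
Hence so is $U\subseteq B$, contrary to the choice of $B$.
\end{proof}

\subsection{Comparison with local homological smallness}

\begin{defi}
For an integer $n$, the function $f$ is \emph{$\LHS_n$ at $x$} if for every neighborhood $V$ of $x$ and all $s<t$ there is a neighborhood $U\subseteq V$ of $x$ such that $H_k(U\cap f_{\leq s})\to H_k(V\cap f_{\leq t})$ has finite rank for all $k\leq n$.
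It is \emph{$\LHS$ at $x$} if $U$ can be chosen to work in all degrees.
We omit $x$ if the condition holds at all points.
\end{defi}

For lower semicontinuous $f$ it is enough to consider $s>f(x)$.
Indeed, for $s<f(x)$ we can take $U$ disjoint from $f_{\leq s}$, and for $s=f(x)$ we can increase $s$ slightly.
For compact filtrations our definition therefore agrees with that of \cite{BMS}.
The first assertion below is a degreewise version of \cite[Lemma~4.9]{BMS}.

\begin{prop}\label{p:lhs}
Let $f$ be $\LHS_n$ at all points of an open set $G$, and let $k\leq n$.
Then $H_k(P\cap f_{\leq s})\to H_k(Q\cap f_{\leq t})$ has finite rank whenever $P\Subset Q\subseteq G$ and $s<t$.
Moreover, all points of $G$ are $k$-tame at every level.
\end{prop}

\begin{proof}
We prove the first assertion by induction on $k$, the case $k<0$ being trivial.
Choose $s'\in(s,t)$.
Cover $\overline P$ by the interiors of admissible sets $A_1,\dots,A_m\subseteq Q$ such that each map $H_k(A_j\cap f_{\leq s'})\to H_k(Q\cap f_{\leq t})$ has finite rank.
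Choose $a<\min(s,\inf f)$ and $s=s_0<\dots<s_m=s'$.
Apply Lemma~\ref{l:gluing} with $B=Q$, $w_j=(a,s_j)$ and $w'=(a,t)$.
All groups are then absolute.
The first sum is finite by construction, and the second by induction.

For the second assertion, let $V$ be a neighborhood of $x\in G$.
Choose admissible neighborhoods $U\Subset U'\Subset U''\subseteq V\cap G$ of $x$.
For any windows $w<w'<w''$, the first assertion and Lemma~\ref{l:pairs}(1) give $r_k(U,w;U'',w'')<\infty$.
\end{proof}

It follows that $f$ is $\LHS$ as soon as it is $\LHS_n$ for every $n$, and that in this case all wild sets are empty.
Thus Theorem~\ref{t:main} contains \cite[Theorem~4.4]{BMS} for the homology theories considered here.
The next two examples apply to both singular and \v{C}ech homology.

\begin{example}\label{e:cone}
Let $K$ be the Cantor set, let $X=(K\times[0,1])/(K\times\{0\})$, and let $f$ be the second coordinate.
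Then $f$ is not $\LHS_0$ at any point other than the apex, since every neighborhood of such a point meets infinitely many components of $K\times(0,1]$.

Nevertheless, every point $x$ is tame at every level $\tau$.
If $\tau\neq f(x)$, a small neighborhood $U$ has $H_*(U;w)=0$ for all windows near $\tau$, by continuity of $f$.
If $\tau=f(x)>0$, the same holds for a closed product neighborhood, because $U\cap f_{\leq b}$ deformation retracts onto $U\cap f_{\leq a}$.
At the apex, take $U=f_{\leq\epsilon}$.
Its sublevel sets are empty or contractible, so each $H_*(U;w)$ is finite dimensional.
\end{example}

\begin{example}\label{e:spiral}
No condition on the germs of $(X,f)$ at individual points is equivalent to q-tameness.
Let $L=\Z\cup\{\pm\infty\}$ be the two-point compactification of $\Z$.
Let $X_1=L\times S^1$, let $X_2$ be the mapping torus of the shift $z\mapsto z+1$ of $L$, and let $f=0$ on both.
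Both spaces are covered by open copies of $L\times(0,1)$, so the same germs occur in both.

The space $H_0(X_1)$ is infinite dimensional, so $f$ is not q-tame on $X_1$.
The path components of $X_2$ are two circles and a line, so its singular homology is finite dimensional.
Its \v{C}ech homology is finite dimensional as well, since collapsing the union of the two circles to a point yields a circle.
So $f$ is q-tame on $X_2$.
\end{example}

\section{Perturbations}\label{s:perturbation}

We now show that the $\LHS$ condition is exactly what makes q-tameness stable.
Equip $C(X)$ with the supremum norm.
For a compact filtration of a Tychonoff space $M$ and $X=\beta M$, this is the space of bounded continuous functions on $M$.
For $0\leq n\leq\infty$ put
\[
T_n=\{g\in C(X)\mid f+g\text{ is q-tame in all degrees }k\leq n\},
\]
and read $\LHS_\infty$ as $\LHS$.

\begin{thm}\label{t:perturbation}
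The set $T_n$ is closed, and the following are equivalent:
\begin{enumerate}
\item $f$ is $\LHS_n$;
\item $T_n=C(X)$;
\item $T_n$ has nonempty interior.
\end{enumerate}
In particular, if $f$ is not $\LHS_n$, then the complement of $T_n$ is open and dense.
\end{thm}

The main point is to pass from small perturbations to large ones.
We do so by cutting the region between two graphs into thin lenses, a device familiar from microlocal sheaf theory \cite{KS}.

\begin{lem}\label{l:lenses}
If $T_n$ contains a neighborhood of $0$, then $T_n=C(X)$.
\end{lem}

\begin{proof}
For $\psi\in C(X)$ put $E(\psi)=\{x\mid f(x)\leq\psi(x)\}$, so that $(f-\psi)_{\leq r}=E(\psi+r)$.
Call $\psi$ \emph{good} if $-\psi\in T_n$.
Adding constants preserves goodness.
So there is $\epsilon>0$ such that every $\psi$ with values in an interval of length $\epsilon$ is good.

Let $\psi$ be arbitrary, and put $a_j=\min\psi+j\epsilon$ and $\psi_j=\min(\psi,a_j)$.
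The constant $\psi_0$ is good, and $\psi_j=\psi$ for large $j$.
It remains to show that $\psi_{j+1}$ is good if $\psi_j$ is.
Write $a=a_j$ and $\chi=\max(\psi_{j+1},a)$.
Both $a$ and $\chi$ are good, as $\chi$ takes values in $[a,a+\epsilon]$.
Consider the pairs
\[
\Pi(r)=\big(E(\psi_{j+1}+r),E(\psi_j+r)\big),\qquad
\Lambda(r)=\big(E(\chi+r),E(a+r)\big).
\]
Fix an integer $k\leq n$, a real number $r$, and $\eta>0$.
By Lemma~\ref{l:pairs}(1), the map $H_k(\Lambda(r))\to H_k(\Lambda(r+\eta))$ has finite rank.

Cover $X$ by the admissible sets $D=\{\psi>a-\eta\}$ and $D'=\{\psi<a\}$, using weak inequalities if $H$ is of compact type.
On $D'$ we have $\psi_{j+1}=\psi_j$ and $\chi=a$.
So the intersections of any of our pairs with $D'$ and with $D\cap D'$ have zero homology.
By the Mayer--Vietoris sequence, intersecting any of them with $D$ does not change its homology.
On $D$ we have $\psi_{j+1}\leq\chi\leq\psi_{j+1}+\eta$ and $\psi_j\leq a\leq\psi_j+\eta$, which gives
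\[
D\cap\Pi(r)\subseteq D\cap\Lambda(r)\subseteq D\cap\Lambda(r+\eta)\subseteq D\cap\Pi(r+2\eta).
\]
The middle inclusion induces a map of finite rank on $H_k$.
Hence so does $\Pi(r)\subseteq\Pi(r+2\eta)$.
Since $\psi_j$ is good, Lemma~\ref{l:pairs}(2) applied to $\Pi(r)\subseteq\Pi(r+2\eta)\subseteq\Pi(r+3\eta)$ shows that
\[
H_k(E(\psi_{j+1}+r))\to H_k(E(\psi_{j+1}+r+3\eta))
\]
has finite rank.
As $k$, $r$ and $\eta$ were arbitrary, $\psi_{j+1}$ is good.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:perturbation}]
By Proposition~\ref{p:lhs}, the case $n=\infty$ follows from the others, so let $n$ be finite.
Throughout, $s<t$ and $\eta=(t-s)/3$.
If $\|g-g'\|<\eta$, then
\[
(f+g)_{\leq s}\subseteq(f+g')_{\leq s+\eta}\subseteq(f+g')_{\leq t-\eta}\subseteq(f+g)_{\leq t}.
\]
This shows that $T_n$ is closed.

Assume (1), and let $g\in C(X)$ and $x\in X$.
If $U\subseteq V$ are neighborhoods of $x$ on which $|g-g(x)|<\eta$, then
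\begin{equation}\label{e:sandwich}
U\cap(f+g)_{\leq s}\subseteq U\cap f_{\leq s-g(x)+\eta}\subseteq V\cap f_{\leq t-g(x)-\eta}\subseteq V\cap(f+g)_{\leq t}.
\end{equation}
So $f+g$ is $\LHS_n$, and Proposition~\ref{p:lhs} with $P=Q=X$ gives (2).

Assume (2), and let $V$ be a neighborhood of $x$.
Choose a neighborhood $U\Subset V$ of $x$ and a continuous $g\geq0$ that vanishes on $U$ and exceeds $t-\inf f$ outside $V$.
Then
\[
U\cap f_{\leq s}\subseteq(f+g)_{\leq s}\subseteq(f+g)_{\leq t}\subseteq V\cap f_{\leq t},
\]
which gives (1).

Finally, (2) clearly implies (3).
If $g_0$ is an interior point of $T_n$, then Lemma~\ref{l:lenses} applied to $f+g_0$ gives (2).
\end{proof}

\section{Critical points and functional topology}\label{s:applications}

\subsection{Palais--Smale functionals}

In this subsection $H$ is singular homology and $f\colon M\to\R$ is a continuous function on a complete metric space.
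We use the critical point theory of \cite{CDM}.
The \emph{weak slope} $|df|(x)$ is the supremum of all $\sigma\geq0$ for which there are $\delta>0$ and a continuous map $h\colon B_\delta(x)\times[0,\delta]\to M$ with $d(h(y,r),y)\leq r$ and $f(h(y,r))\leq f(y)-\sigma r$.
For a $C^1$ function on a Banach space it equals $\|df(x)\|$.
The \emph{critical set} at level $\tau$ is
\[
K_\tau=\{x\mid f(x)=\tau,\ |df|(x)=0\}.
\]
The \emph{Palais--Smale condition} asks that every sequence along which $f$ converges and $|df|$ tends to $0$ have a convergent subsequence.

Under this condition each $K_\tau$ is compact, and the following deformation theorem holds \cite[Theorem~2.14]{CDM}.
For every neighborhood $O$ of $K_\tau$ and every $\lambda>0$, there are $\epsilon>0$ and a continuous map $h\colon M\times[0,1]\to M$ such that
\begin{equation}\label{e:deformation}
d(h(y,r),y)\leq\lambda r,\qquad f(h(y,r))\leq f(y),\qquad h(f_{\leq\tau+\epsilon}\setminus O,1)\subseteq f_{\leq\tau-\epsilon}.
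\end{equation}
Tameness of a compact subset of $M$ is defined as in Definition~\ref{d:tame}, using neighborhoods in $M$.

\begin{thm}\label{t:ps}
Let $f$ be bounded below and satisfy the Palais--Smale condition.
Then $f$ is q-tame if and only if, for every $\tau$, each component of $K_\tau$ is tame at $\tau$.
In particular, $f$ is q-tame if each critical point $x$ is tame at $f(x)$, and the converse holds if all $K_\tau$ are totally disconnected.
\end{thm}

\begin{proof}
Let $X$ be the compactification of $M$ whose continuous functions are the extensions of the bounded uniformly continuous functions on $M$.
Extend $f$ by $\infty$.
By Urysohn's lemma, subsets of $M$ with disjoint closures in $X$ are at positive distance.
A compact subset of $M$ is tame in $M$ if and only if it is tame in $X$, since $H_*(A;w)$ depends only on $A\cap M$.
By Theorem~\ref{t:main}, all assertions follow once we show that each $x\in X\setminus K_\tau$ is tame at $\tau$.

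Given a neighborhood $V$ of $x$ in $X$, choose a closed neighborhood $U\Subset V$ of $x$ disjoint from $K_\tau$.
Choose $\lambda>0$ smaller than the distance between $U\cap M$ and $M\setminus V$.
Take $\epsilon$ and $h$ as in \eqref{e:deformation} for $O=M\setminus U$.
Let $(a,b)$ be a window with entries in $(\tau-\epsilon,\tau+\epsilon)$.
Then $h$ is a homotopy of maps of pairs
\[
(U\cap f_{\leq b},U\cap f_{\leq a})\to(V\cap f_{\leq b},V\cap f_{\leq a})
\]
from the inclusion to a map with image in $V\cap f_{\leq a}$.
So the inclusion induces zero in homology, and $U\subseteq V$ is tame at $\tau$.
\end{proof}

\begin{example}
If $M$ is compact, the Palais--Smale condition is automatic.
By Theorem~\ref{t:ps} and Proposition~\ref{p:lhs}, $f$ is then q-tame as soon as it is $\LHS$ on a neighborhood of its critical points.
It is not enough to assume $\LHS$ at the critical points themselves.
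Let $M\subseteq\R^2$ be the union of the segments joining the poles $(0,\pm1)$ to the points of $K\times\{0\}$, where $K$ is the Cantor set, and let $f$ be the second coordinate.
Sliding down along the segments shows that only the poles can be critical.
The poles have arbitrarily small contractible neighborhoods, so $f$ is $\LHS$ there.
Yet $H_1(M)\cong\widetilde H_0(K)$ is infinite dimensional.
\end{example}

Here is a way to verify the criterion in infinite dimensions.

\begin{cor}
Let $f$ be a locally Lipschitz function on a Banach space $E$ that is bounded below and satisfies the Palais--Smale condition.
Suppose that for each critical point there is a closed subspace $E_1$ of finite codimension such that, on some neighborhood of that point, $f$ is convex along the translates of $E_1$.
Then $f$ is q-tame.
\end{cor}

\begin{proof}
Write $E=E_0\oplus E_1$.
The critical point has arbitrarily small neighborhoods $U=B_0\times B_1$, products of closed balls, on which $f$ is Lipschitz and convex in the second variable.
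The function $\mu(y)=\inf_{z\in B_1}f(y,z)$ is continuous on $B_0$.
Let $\epsilon>0$.
Near each point of $B_0$, some constant $z$ satisfies $f(y,z)<\mu(y)+\epsilon$.
By convexity, a partition of unity combines these constants into a continuous map $\zeta\colon B_0\to B_1$ such that $\varphi(y)=f(y,\zeta(y))$ is at most $\mu(y)+\epsilon$.

By the linear homotopy in the second variable, the inclusion of $U\cap f_{\leq s}$ into $U\cap f_{\leq s+2\epsilon}$ is homotopic to the composite
\[
U\cap f_{\leq s}\to\varphi_{\leq s+\epsilon}\subseteq\varphi_{\leq s+2\epsilon}\to U\cap f_{\leq s+2\epsilon}
\]
given by $(y,z)\mapsto y\mapsto(y,\zeta(y))$.
A continuous function on a finite dimensional closed ball is $\LHS$, hence q-tame.
So this composite has finite rank in each degree, and $f|_U$ is q-tame.
By Lemma~\ref{l:pairs}(1), the inclusion $U\subseteq U$ is tame at every level.
Hence the critical point is tame, and Theorem~\ref{t:ps} applies.
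\end{proof}

For $C^2$ functionals on a Hilbert space with Fredholm Hessians, such finiteness results are usually obtained by perturbing to a Morse function \cite{MP}.
The corollary needs no second derivatives.

\subsection{Morse's local connectivity condition of 1937}

Let $f\colon M\to\R$ be a function on a metric space.
Morse \cite[pp.~421--422]{Mor37} calls $M$ \emph{locally $F$-connected} for the order $k$ if the following holds.
For each $x$ and $e>0$ there is $\delta>0$ such that, for all $c\geq f(x)$, every map $S^k\to B_\delta(x)\cap f_{\leq c}$ is nullhomotopic in $B_e(x)\cap f_{\leq c+e}$.
As discussed in \cite[Section~5]{BMS}, he claimed without proof that this condition ensures q-tameness of Vietoris homology, which agrees with \v{C}ech homology on compact metric spaces.
The weaker condition that he used later does not ensure it \cite[Example~4.13]{BMS}.
We prove the claim for compact filtrations, without using the uniformity in $c$.

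\begin{defi}
The function $f$ is $\LC^n$ if for each $k\leq n$, each $x$, each neighborhood $V$ of $x$, and all $s,t$ with $f(x)\leq s<t$, there is a neighborhood $U\subseteq V$ of $x$ such that every map $S^k\to U\cap f_{\leq s}$ is nullhomotopic in $V\cap f_{\leq t}$.
\end{defi}

Morse's condition for the orders $0,\dots,n$ implies $\LC^n$, as one sees by taking $e\leq t-s$ with $B_e(x)\subseteq V$.

\begin{thm}\label{t:morse}
If $f$ has compact sublevel sets and is $\LC^n$, then it is $\LHS_n$ for both singular and \v{C}ech homology.
In particular, a compact filtration satisfying Morse's condition for all orders is $\LHS$ and q-tame for both theories.
\end{thm}

The first step of the proof is the classical passage from homotopical to homological local connectedness.
The second realizes Vietoris chains by singular chains, following Marde\v{s}i\'c \cite{Mar} and Schmahl \cite{Sch}.
We include it because the hypothesis in \cite{Sch} concerns all degrees at once.

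\begin{lem}\label{l:hlc}
Let $f$ be as in Theorem~\ref{t:morse}, and let $s<t$.
For singular homology, $f$ is $\LHS_n$.
Moreover, for each $\epsilon>0$ there is $\delta>0$ with the following property.
Every nonempty $T\subseteq f_{\leq s}$ of diameter $<\delta$ lies in a set $T'\subseteq f_{\leq t}$ of diameter $<\epsilon$ such that the map $\widetilde H_k(T)\to\widetilde H_k(T')$ of reduced singular homology is zero for all $k\leq n$.
\end{lem}

\begin{proof}
Let $V$ be a neighborhood of $x\in f_{\leq s}$, and choose $s=s_0<\dots<s_{n+1}=t$.
Working downwards, choose neighborhoods $V=U_{n+1}\supseteq\dots\supseteq U_0$ of $x$ such that, with $Y_j=U_j\cap f_{\leq s_j}$, every map $S^j\to Y_j$ is nullhomotopic in $Y_{j+1}$.
A map to $Y_0$ from a finite cell complex of dimension $\leq n$ then extends to a map from its cone to $Y_{n+1}$.
Indeed, send the apex to $x$, and extend successively over the cones on the $j$-cells with values in $Y_{j+1}$.
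Each singular $k$-cycle is carried by a finite complex of dimension $k$.
Hence $\widetilde H_k(Y_0)\to\widetilde H_k(Y_{n+1})$ is zero for $k\leq n$, which proves the first assertion.
For the second, take $V=B_{\epsilon/3}(x)$, and let $\delta$ be a Lebesgue number for the resulting cover of $f_{\leq s}$ by the interiors of the sets $U_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:morse}]
Let $H$ denote singular homology.
By Lemma~\ref{l:hlc} and Proposition~\ref{p:lhs}, $f$ is q-tame for $H$ in degrees $\leq n$.
We show that the same holds for $\CH$.

For a compact metric space $A$, let $R^\epsilon(A)$ be the chain complex generated by the tuples of points of $A$ of diameter $<\epsilon$.
Then $\CH_k(A)=\lim_\epsilon H_k(R^\epsilon(A))$ naturally; see \cite{Dow} and \cite[Appendix]{BMS}.
Sending a singular simplex of diameter $<\epsilon$ to its tuple of vertices is a chain map $v$.
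Since such simplices suffice to compute singular homology, $v$ induces a map $H_k(A)\to H_k(R^\epsilon(A))$.

Fix $k\leq n$ and $s<s'<t$, and let $I$ be the finite dimensional image of $H_k(f_{\leq s'})\to H_k(f_{\leq t})$.
We claim that, for every $\epsilon>0$, the image of $\CH_k(f_{\leq s})$ in $H_k(R^\epsilon(f_{\leq t}))$ lies in $v_*(I)$.
Choose $s=s_0<\dots<s_k\leq s'$ and $0<\epsilon_0\leq\dots\leq\epsilon_k=\epsilon$ such that, for $1\leq j\leq k$, Lemma~\ref{l:hlc} holds for $s_{j-1}<s_j$ and $\epsilon_j$ with $\delta=3\epsilon_{j-1}$.

For each generator $\sigma$ of $R^{\epsilon_0}(f_{\leq s})$ of degree $j\leq k$, we construct a set $T(\sigma)\subseteq f_{\leq s_j}$ of diameter $<\epsilon_j$ and a singular chain $\rho(\sigma)$ in $T(\sigma)$.
We require that $\partial\rho(\sigma)=\rho(\partial\sigma)$, and that $T(\sigma)$ contain the vertices of $\sigma$ and the sets assigned to its faces.
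For $j=0$ we take the point itself.
For $j>0$, the union of the sets assigned to the faces has diameter $<2\epsilon_{j-1}+\epsilon_0\leq3\epsilon_{j-1}$ and carries the reduced cycle $\rho(\partial\sigma)$.
Lemma~\ref{l:hlc} then provides $T(\sigma)$ and $\rho(\sigma)$.

Both $v\rho$ and the inclusion are augmentation preserving chain maps from the $k$-skeleton of $R^{\epsilon_0}(f_{\leq s})$ to $R^\epsilon(f_{\leq t})$.
Both send $\sigma$ into the acyclic subcomplex generated by all tuples in $T(\sigma)$, so they are chain homotopic by the acyclic carrier theorem.
Thus each $k$-cycle $z$ of $R^{\epsilon_0}(f_{\leq s})$ is homologous in $R^\epsilon(f_{\leq t})$ to $v\rho(z)$, where $\rho(z)$ is a singular cycle in $f_{\leq s'}$.
This proves the claim.
A finite dimensional subspace of $\CH_k(f_{\leq t})$ injects into $H_k(R^\epsilon(f_{\leq t}))$ for small $\epsilon$.
Therefore $\CH_k(f_{\leq s})\to\CH_k(f_{\leq t})$ has rank at most $\dim I$.

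Finally, let $g$ be bounded and continuous on $M$.
Then $f+g$ has compact sublevel sets, and it is $\LC^n$ by the inclusions \eqref{e:sandwich}.
By what we have just shown, $f+g$ is q-tame for $\CH$ in degrees $\leq n$.
Theorem~\ref{t:perturbation} with $X=\beta M$ shows that $f$ is $\LHS_n$ for $\CH$.
The last assertion of the theorem follows from Proposition~\ref{p:lhs}.
\end{proof}

\end{document}
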